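# Downhill nets: a short proof of the central limit theorem for the Fréchet variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubey and Müller used empirical process theory to prove a central limit theorem for the sample Fréchet variance in a bounded metric space. We prove it in half a page from Hoeffding's inequality, the law of large numbers and the central limit theorem for real random variables. The idea is to represent each ball of a cover by a point where the *population* Fréchet function is smallest. The sample minima over these nets can then be telescoped directly, which reduces the theorem to the case of a finite space. We also deduce the null distribution and the power of the Fréchet analysis of variance test.

## 1. The theorem, earlier proofs, and what is new

Let $(\Omega,d)$ be a bounded metric space and let $Y,Y_1,Y_2,\dots$ be i.i.d. random elements of $\Omega$. Rescaling $d$ affects neither hypotheses nor conclusions, so we assume $d\le 1$. Put

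$$
H(\omega)=E\,d^2(\omega,Y),\qquad \hat H(\omega)=\frac1n\sum_{i=1}^n d^2(\omega,Y_i),\qquad V=\inf_\Omega H,\qquad \hat V=\inf_\Omega \hat H .
$$

The numbers $V$ and $\hat V$ are the population and sample Fréchet variances. Let $N(\varepsilon,B)$ be the least number of balls of radius $\varepsilon$ needed to cover $B$, and let $B_\delta(\omega)$ be the ball of radius $\delta$ about $\omega$. Dubey and Müller [1] make three assumptions.

* **(A1)** There is $\mu\in\Omega$ such that $\inf_{d(\omega,\mu)>\varepsilon}H(\omega)>H(\mu)$ for every $\varepsilon>0$.
* **(A2)** For every $\omega$, $\ \delta\int_0^1\sqrt{1+\log N(\varepsilon\delta/2,B_\delta(\omega))}\,d\varepsilon\to0$ as $\delta\to0$.
* **(A3)** $\int_0^1\sqrt{1+\log N(\varepsilon,\Omega)}\,d\varepsilon<\infty$.

They also assume that $\hat H$ has a unique minimizer $\hat\mu$, the sample Fréchet mean. The following statement contains their main theorem and the proposition on which it rests [1, Theorem 1 and Proposition 1]. It needs no assumption on $\hat\mu$. It also omits (A2), which follows from (A3).

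**Theorem 1.** *Assume (A1) and (A3). Then*

$$
\sqrt n\,\bigl(\hat H(\mu)-\hat V\bigr)\to0\quad\text{in probability},\tag{1}
$$

*and $\sqrt n\,(\hat V-V)\to \mathcal N(0,\sigma^2)$ in distribution, where $\sigma^2=\operatorname{var}d^2(\mu,Y)$.*

### Earlier proofs

I know of two routes to Theorem 1.

**Localization.** One proves a uniform law of large numbers and deduces that $\hat\mu\to\mu$. One then bounds the oscillation of the centred process $\sqrt n(\hat H-H)$ near $\mu$ by an empirical process maximal inequality, and evaluates the process at $\hat\mu$. This is the route of [1] and of its extension to repeated measurements [2].

**The functional delta method.** The Jain–Marcus theorem [3] gives weak convergence of $\sqrt n(\hat H-H)$ in a space of continuous functions. Following Shapiro [4], one then differentiates the functional $f\mapsto\inf f$. A recent general form of the second step is [5, Theorem 4.4]. Cao [6] recovers the case of compact Riemannian manifolds from a uniform central limit theorem. This route is the shortest to write down, but the work lies in the two results it quotes.

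When $\Omega$ is finite, the theorem is elementary and well known; see Kleywegt, Shapiro and Homem-de-Mello [7].

### What is new

The contribution is the proof, which is a direct reduction to the finite case. We show that under (A3) alone, for every $\varepsilon>0$ there is a finite non-random set $S$ in the completion of $\Omega$ such that

$$
P\Bigl(\min_S\hat H-\hat V>\varepsilon/\sqrt n\Bigr)\le\varepsilon\qquad\text{for all } n.
$$

The set $S$ does not depend on $n$, although the accuracy improves with $n$.

Summing union bounds over dyadic scales is the chaining idea of Kolmogorov and Dudley [8]. It lies inside both earlier routes, and it appears in full in Step 2 below. What I have not found elsewhere is the choice of nets in Step 1, which lets us chain the *minimum values* themselves.

With arbitrary nets, moving to a coarser net can increase $H$, and that increase diverges when multiplied by $\sqrt n$. The earlier proofs therefore subtract $H$ and chain the centred process. They then need a second argument, consistency or differentiation, to return to the minimum. With our nets, moving to a coarser net never increases $H$, and the second argument disappears.

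Consequently the proof uses no uniform law of large numbers, no sample Fréchet mean, no localization and no weak convergence in a function space. Its only estimate is one union bound for each scale.

## 2. Proof of Theorem 1

We use Hoeffding's inequality [9] in the following form. If $Z_1,\dots,Z_n$ are independent, $|Z_i|\le b$ and $\sum_i EZ_i\le0$, then

$$
P\Bigl(n^{-1/2}\sum_iZ_i>x\Bigr)\le e^{-x^2/(2b^2)}\qquad(x>0).\tag{2}
$$

For completeness, here is its proof. For $s>0$, convexity gives $e^{sZ_i}\le\cosh(sb)+(Z_i/b)\sinh(sb)$. Independence and the AM–GM inequality give $Ee^{s\sum Z_i}\le\cosh^n(sb)\le e^{ns^2b^2/2}$. Now apply Markov's inequality with $s=x/(b^2\sqrt n)$.

**Step 1: downhill nets.** Since $d\le1$,

$$
|d^2(\omega,y)-d^2(\omega',y)|\le2\,d(\omega,\omega'),\tag{3}
$$

so $H$ and $\hat H$ are 2-Lipschitz. Put $N_k=N(2^{-k},\Omega)$, which is finite by (A3). The completion of $\Omega$ is therefore compact, and we work in it. This changes neither $V$ nor $\hat V$, and by (A1) the point $\mu$ remains the only minimizer of $H$.

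For each $k\ge1$, cover the space by $N_k$ nonempty closed sets of diameter at most $2^{1-k}$. **In each set, choose a point that minimizes $H$ over that set.** Let $S_k$ be the set of chosen points. Then every $\omega$ has a point $p_k(\omega)\in S_k$ with

$$
d(\omega,p_k(\omega))\le2^{1-k}\qquad\text{and}\qquad H(p_k(\omega))\le H(\omega).\tag{4}
$$

Put $M_k=\min_{S_k}\hat H$. By (3) and (4), $M_k\to\hat V$ as $k\to\infty$, for every sample.

**Step 2: telescoping the minima.** Taking for $t$ a point where $M_{k+1}$ is attained shows that

$$
M_k-M_{k+1}\le\max_{t\in S_{k+1}}\bigl\{\hat H(p_k(t))-\hat H(t)\bigr\}.
$$

By (3) and (4), each expression in braces is an average of $n$ independent variables bounded in absolute value by $2^{2-k}$, and *its mean is at most zero*. Set

$$
x_k=2^{2-k}\sqrt{2(k+\log N_{k+1})},\qquad r_K=\sum_{k\ge K}x_k .
$$

Inequality (2) and a union bound give $P\bigl(\sqrt n\,(M_k-M_{k+1})>x_k\bigr)\le e^{-k}$. Summing over $k\ge K$ yields

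$$
P\bigl(\sqrt n\,(M_K-\hat V)>r_K\bigr)\le2e^{-K}\qquad\text{for all }n,K\ge1.\tag{5}
$$

Moreover $r_K\to0$ by (A3), because $\sum_k2^{-k}\sqrt k<\infty$ and

$$
2^{-k-2}\sqrt{\log N_{k+1}}\le\int_{2^{-k-2}}^{2^{-k-1}}\sqrt{\log N(\varepsilon,\Omega)}\,d\varepsilon .
$$

**Step 3: the finite case.** Fix $K$. Since $\mu$ is the only minimizer of $H$, (4) forces $p_K(\mu)=\mu$, so $\mu\in S_K$. Each of the finitely many other points $t\in S_K$ has $H(t)>H(\mu)$. By the law of large numbers, $P(M_K=\hat H(\mu))\to1$ as $n\to\infty$. Hence (5) gives

$$
\limsup_{n\to\infty}P\bigl(\sqrt n\,(\hat H(\mu)-\hat V)>r_K\bigr)\le2e^{-K}.
$$

Since $\hat H(\mu)\ge\hat V$, letting $K\to\infty$ proves (1). Finally, $\hat H(\mu)$ is an average of bounded i.i.d. variables with mean $V$ and variance $\sigma^2$. The ordinary central limit theorem and (1) finish the proof. ∎

## 3. Consequences for Fréchet analysis of variance

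The proof of the main theorem is complete. This section derives the two theorems of [1] about the test. It uses two features of the proof above.

* **(a)** The proof applies unchanged if we minimize over a subset $B\ni\mu$ with finite entropy integral. The data need not lie in $B$.
* **(b)** The proof of (5) uses neither (A1) nor identical distribution. It holds for any independent $Y_1,\dots,Y_n$, with $H=E\hat H$. The numbers $r_K$ and $N_K$ depend only on $\Omega$.

### 3.1 A local entropy condition suffices

The null distribution in [1] is stated under (A1) and (A2) only. To cover this, we adopt the usual convention that the law of $Y$ is concentrated on a separable set. This is automatic when $\Omega$ is separable, and a Borel law can violate it only if real-valued measurable cardinals exist [10].

When a sample Fréchet mean $\hat\mu$ exists, put $\hat\sigma^2=n^{-1}\sum_id^4(\hat\mu,Y_i)-\hat V^2$.

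**Proposition 2.** *Theorem 1 holds with (A2) in place of (A3). If sample Fréchet means exist, then also $\hat\sigma^2\to\sigma^2$ almost surely.*

*Proof.* We use a standard discretization of the data (compare [11]). Given $\varepsilon>0$, separability gives a measurable map $q:\Omega\to\Omega$ with finite range and $E\,d(Y,q(Y))<\varepsilon$. For example, take the nearest point in a long initial segment of a sequence dense in the support. By (3), $\Delta=\sup_\Omega|\hat H-H|$ is at most

$$
2\varepsilon+\frac2n\sum_id(Y_i,q(Y_i))+\sum_{y\in q(\Omega)}\Bigl|\frac{\#\{i\le n:q(Y_i)=y\}}n-P(q(Y)=y)\Bigr| .
$$

This bound converges almost surely to a limit below $4\varepsilon$. Hence $\Delta\to0$ almost surely.

If $\hat H(\omega)\le\hat H(\mu)$, then $H(\omega)\le V+2\Delta$. By (A1), the set of such $\omega$ almost surely lies in any given ball about $\mu$ for all large $n$. By (A2), some ball $B$ about $\mu$ has finite entropy integral. Thus $\hat V=\inf_B\hat H$ for all large $n$, and (a) gives the first claim.

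The same observation gives $\hat\mu\to\mu$. Since $d^2$ and $d^4$ are Lipschitz in each argument, the strong law gives $\hat\sigma^2\to\sigma^2$. ∎

### 3.2 The null distribution

Take $g\ge2$ independent i.i.d. samples of sizes $n_1,\dots,n_g$, with total size $n$ and $\lambda_{j,n}=n_j/n\to\lambda_j>0$. A subscript $j$ now refers to group $j$. As in [1], the sample Fréchet means are assumed to exist. Put

$$
w_j=\frac{n_j}{\hat\sigma_j^2},\qquad 
Q_n=\frac{\sum_{j<l}w_jw_l(\hat V_j-\hat V_l)^2}{\sum_jw_j},\qquad 
F_n=\inf_{\omega}\sum_j\lambda_{j,n}\bigl(\hat H_j(\omega)-\hat V_j\bigr).
$$

Thus $F_n$ is the pooled sample Fréchet variance minus $\sum_j\lambda_{j,n}\hat V_j$. The test statistic of [1] is

$$
T_n=Q_n+\frac{nF_n^2}{\sum_j\lambda_{j,n}^2\hat\sigma_j^2}.
$$

We set $T_n=\infty$ if some $\hat\sigma_j$ vanishes. By Lagrange's identity, for every real $c$,

$$
Q_n=\sum_jw_j(\hat V_j-c)^2-\frac{\bigl(\sum_jw_j(\hat V_j-c)\bigr)^2}{\sum_jw_j}.\tag{6}
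$$

**Corollary 3** ([1, Theorem 2]). *Assume (A2), and (A1) for each group. Assume $\sigma_j>0$ for all $j$, as is implicit in [1]. If all groups have the same Fréchet mean $\mu$ and the same Fréchet variance $V$, then $T_n\to\chi^2_{g-1}$ in distribution.*

*Proof.* By Proposition 2, $\hat\sigma_j\to\sigma_j$ and

$$
0\le F_n\le\sum_j\lambda_{j,n}\bigl(\hat H_j(\mu)-\hat V_j\bigr)=o_P(n^{-1/2}).
$$

Hence $T_n=Q_n+o_P(1)$. Taking $c=V$ in (6) gives $Q_n=|Z|^2-\langle Z,u\rangle^2$, where

$$
Z_j=\sqrt{w_j}\,(\hat V_j-V),\qquad u_j=\Bigl(w_j\Big/\sum_lw_l\Bigr)^{1/2}.
$$

By Proposition 2 and independence, $Z\to\mathcal N(0,I_g)$ in distribution, while $u$ converges in probability to a fixed unit vector. So $Q_n$ converges in distribution to the squared length of a standard Gaussian vector projected onto a hyperplane. ∎

### 3.3 Power

Put $F=\inf_\omega\sum_j\lambda_j(H_j(\omega)-V_j)$ and $D=\max_{j,l}|V_j-V_l|$.

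**Corollary 4.** *Assume (A3), and let the laws of the groups vary arbitrarily with $n$. If $\sqrt n\,(F+D)\to\infty$, then $T_n\to\infty$ in probability.*

*Proof.* In the setting of (b), (4) gives $\min_{S_K}H=V$, so $|M_K-V|\le\max_{S_K}|\hat H-H|$. Chebyshev's inequality and (5) give, for $x>0$,

$$
P\bigl(\sqrt n\,|\hat V-V|>r_K+x\bigr)\le2e^{-K}+N_K/x^2 .
$$

Thus $\hat V=V+O_P(n^{-1/2})$ uniformly over all laws. Applying this to each group and to the pooled sample yields

$$
\hat V_j=V_j+O_P(n^{-1/2}),\qquad F_n=\inf_\omega\sum_j\lambda_{j,n}(H_j(\omega)-V_j)+O_P(n^{-1/2}).
$$

The summands in the last infimum are nonnegative, so it is at least $F/2$ once $\lambda_{j,n}\ge\lambda_j/2$ for all $j$. Now use $\hat\sigma_j^2\le1$ and take $c=\sum_jw_j\hat V_j/\sum_jw_j$ in (6). This gives

$$
T_n\ge\tfrac12\bigl(\min_jn_j\bigr)\max_{j,l}(\hat V_j-\hat V_l)^2+nF_n^2,
$$

and the right side tends to infinity in probability. ∎

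Since the sequence of laws is arbitrary, the power tends to one uniformly over the alternatives $F\ge a_n$ whenever $\sqrt n\,a_n\to\infty$. This is [1, Theorem 3(A)].

Part (B) of that theorem concerns alternatives $U\ge b_n$ with $nb_n\to\infty$, where

$$
U=\sum_{j<l}\frac{\lambda_j\lambda_l(V_j-V_l)^2}{\sigma_j^2\sigma_l^2}.
$$

It also follows from Corollary 4, provided the $\sigma_j$ stay bounded away from zero, since then $U=O(D^2)$. Some such proviso is necessary. For data in $[0,1]$, multiplying every observation by a small $c>0$ leaves $T_n$ unchanged but multiplies $U$ by $c^{-4}$.
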